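\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\st}[1]{{}^*{#1}}
\DeclareMathOperator{\Cov}{Cov}

\title[Stein's paradox and well-founded infinitesimals]{Immunity to Stein's paradox is Bayes optimality with well-founded infinitesimals}
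\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Procedures which are admissible in independent decision problems can be inadmissible when used together. We determine, in an arbitrary decision problem, which procedures are immune to this effect, known as Stein's paradox. Duanmu, Roy, and Schrittesser proved that admissibility amounts to Bayes optimality under a prior with possibly infinitesimal weights. We show that immunity holds exactly when the prior can be chosen so that the orders of magnitude of its predictive probabilities are well-ordered. Every other procedure is inadmissible when paired with a suitable admissible estimator of a single normal mean. We also attach to each admissible procedure a dimension in $[0,2]$ and prove that, whatever the models and losses, a product is inadmissible once the dimensions of its factors add up to more than $2$. This threshold is sharp for every procedure. As applications we obtain a complete class theorem with proper, countably additive priors on noncompact parameter spaces, and a Stein paradox for hypothesis tests: two independent Bonferroni tests against separated alternatives, each admissible, are jointly inadmissible.
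\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complete class theorems of Wald \cite{wald} give a frequentist reason for being Bayesian: under compactness and continuity assumptions, a procedure which is not Bayes can be improved. Without compactness the argument fails in the very first example, since the sample mean of a normal sample is admissible but is Bayes for no prior. The usual response has been to widen the notion of Bayes optimality, by allowing improper priors or sequences of priors \cite{blyth,stein1955,lecam}. Building on \cite{duanmuroy}, Duanmu, Roy, and Schrittesser \cite{drs} turned this into an exact equivalence: the admissible procedures are those which are Bayes under a \emph{hyperprior}, a prior in the sense of nonstandard analysis, charging every parameter value.

Their theorem treats all admissible procedures alike. It therefore leaves Wald's original concern open. Is there a frequentist property which singles out the procedures coming from proper priors? If infinitesimal weights cannot be avoided, does the statistician pay for them in risk?

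\medskip

A second difficulty with admissibility was discovered by Stein \cite{stein1956}. Three sample means from three unrelated normal experiments are inadmissible under the sum of the losses, although each is admissible by itself. It is classical that a unique Bayes procedure cannot take part in such a paradox. Gutmann showed that the paradox is impossible when all sample spaces are finite \cite{gutmann1982}, and we borrow the term \emph{immune} from his article \cite{gutmann1984}. Results showing that the paradox does occur have relied on the structure of particular models, such as location families \cite{brown1966} and exponential families \cite{berger}. For a normal mean, Brown \cite{brown1971} explained the critical dimension by the transience of a diffusion; see also \cite{eaton}. We know of no earlier criterion for Stein's paradox which applies to a general decision problem.

\medskip

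In this article we show that the two difficulties have the same source. Call a hyperprior \emph{well-founded} if there is no infinite sequence of standard randomized events, each infinitely more probable than the one before. Theorem~\ref{t.main} states that, in any decision problem, a procedure is immune to Stein's paradox if and only if it is Bayes under a well-founded hyperprior charging every parameter value. It also states that one side problem detects every failure of immunity, namely the estimation of a single normal mean.

The theorem makes no assumption on the model or the loss of the procedure being tested. It does make one on the procedures with which it may be combined, which we call \emph{partners} (Definition~\ref{d.partner}). They include all admissible estimators under squared error loss in dominated models.

The proof rests on one new notion. An \emph{escape} is a way to repay a data-dependent debt by deviating from the procedure and taking on a new debt, and to go on doing so until the debt is uniformly small. There are three steps. Escapes in independent problems can be multiplied to give a dominating procedure. Conversely, any procedure which dominates a product yields an escape. Finally, if there is no escape, a transfinite sequence of separation arguments and one use of saturation produce a well-founded hyperprior. This last step extends the idea behind the stepwise Bayes procedures of Hsuan \cite{hsuan}, Meeden and Ghosh \cite{meeden}, and Brown \cite{brown1981}.

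\medskip

The speed of the best escape defines the \emph{dimension} of a procedure. By Theorem~\ref{t.dim}, a product of procedures from arbitrary problems is inadmissible if the dimensions add up to more than $2$, and for no procedure can this threshold be lowered. The usual estimator of a normal mean has dimension $1$, so that Stein's theorem becomes the inequality $1+1+1>2$. We do not claim that every product of total dimension at most $2$ is admissible.

Neither smoothness nor convexity of the loss plays a part, and indeed the paradox occurs in testing. Theorem~\ref{t.tests} shows that two independent tests of normal means with polyhedral acceptance regions, such as Bonferroni tests, are jointly inadmissible for the expected number of wrong decisions, provided the alternatives are bounded away from the null. Cohen and Sackrowitz \cite{cohen} found a related effect for the step-up procedure, but there each component test already uses all the data.

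Lastly, we return to the question from which we started. Under classical continuity and tail conditions, but without compactness, the infinitesimals can be removed: every immune procedure is Bayes under an ordinary probability measure (Theorem~\ref{t.proper}).

\section{Conventions and background}

\subsection{Decision problems and their products}

A \emph{decision problem} consists of a nonempty set $\Theta$, measurable spaces $\X$ and $\A$ of observations and actions, probability measures $(P_\theta)_{\theta\in\Theta}$ on $\X$, and a loss $\ell\colon\Theta\times\A\to[0,\infty)$ which is measurable in the action. A \emph{procedure} is any probability kernel $\kappa$ from $\X$ to $\A$. Its risk is
\[
r(\theta,\kappa)=\iint \ell(\theta,a)\,\kappa(x,\dd a)\,P_\theta(\dd x)\in[0,\infty].
\]
We write $\D$ for the convex set of procedures with everywhere finite risk. The letter $\delta$ always stands for such a procedure. As in \cite{drs}, put
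\[
r_\delta(\theta,\kappa)=r(\theta,\kappa)-r(\theta,\delta).
\]
Thus $\kappa$ \emph{dominates} $\delta$ if $r_\delta(\cdot,\kappa)$ is nonpositive and not identically zero, and $\delta$ is \emph{admissible} if no procedure dominates it. A measure written in place of $\theta$ means that $\theta$ is integrated out, and $|\mu|$ is the total mass of $\mu$.

Let $\B$ be the space of bounded measurable functions on $\X$, with the supremum norm, and let $\B^+$ consist of the nonnegative ones. We call $f\in\B$ \emph{null} if $\E_\theta|f|=0$ for every $\theta$. For a real number $z$, we write $z^\pm=\max(\pm z,0)$.

In the \emph{product} of finitely many problems, the parameters vary freely, the observations are independent, one action is chosen for each problem, and the losses are added. Each action may depend on all observations. The procedure $\delta_1\otimes\dots\otimes\delta_k$ applies $\delta_i$ to the $i$th observation.

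Consider two problems, the second having parameter $\eta\in\Theta'$ and observation $y$, and let $\kappa$ have finite risk in their product. Let $\kappa^\eta$ be the procedure for the first problem which simulates $y$ under $\eta$ and returns the first action of $\kappa$. Let $\kappa_x$ be the procedure for the second problem which holds the first observation fixed at $x$ and returns the second action. By Fubini's theorem,
\begin{equation}\label{e.split}
r_{\delta\otimes\delta'}\big((\theta,\eta),\kappa\big)=r_\delta(\theta,\kappa^\eta)+\E_\theta D_\eta,
\qquad\text{where } D_\eta(x)=r_{\delta'}(\eta,\kappa_x).
\end{equation}
The function $D_\eta$ is measurable and bounded below by $-r(\eta,\delta')$.

\subsection{Partners and immunity}

\begin{definition}\label{d.partner}
A problem is \emph{closed} if for every net of risk functions converging pointwise in $[0,\infty]$, some risk function lies below the limit. A \emph{partner} is an admissible procedure in a closed problem whose risk function is an extreme point of the set of finite risk functions.

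A procedure $\delta$, in any decision problem, is \emph{immune} if $\delta\otimes\delta'$ is admissible for every partner $\delta'$.
\end{definition}

A problem is closed whenever the model is dominated by a $\sigma$-finite measure, $\A$ is compact and metrizable, and the loss is lower semicontinuous in the action, the value $\infty$ being allowed. See \cite{lecam} and \cite[Appendix to Chapter~4]{brown1986}. By adding a point at infinity, the same follows for $\A=\R^q$ and continuous losses which tend to infinity with $|a|$.

If such a loss is strictly convex in $a$, then every admissible procedure is a partner. Indeed, suppose its risk function is a proper convex combination of those of $\kappa$ and $\kappa'$. The corresponding mixture of $\kappa$ and $\kappa'$ is admissible, hence almost surely nonrandomized by Jensen's inequality, and so $\kappa=\kappa'$ almost surely. Likewise, in a dominated and boundedly complete model, every admissible nonrandomized test is a partner under zero-one loss.

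\subsection{Hyperpriors}

We work in a polysaturated nonstandard extension with star map $x\mapsto\st x$; see \cite[Appendix~A]{duanmuroy}. Only transfer, saturation, and standard parts are needed. For positive hyperreals, $a\ll b$ means that $a/b$ is infinitesimal.

A \emph{hyperprior} is an internal probability measure $\Pi$ on $\st\Theta$ with hyperfinite support. For a standard function $u\colon\Theta\to\R$ we abbreviate $\int\st u\,\dd\Pi$ by $\Pi(u)$. By transfer, $u\mapsto\Pi(u)$ is linear and monotone. We say that $\Pi$ is \emph{positive} if $\Pi(\{\st\theta\})>0$ for all $\theta\in\Theta$, and that $\delta$ is \emph{Bayes under $\Pi$} if
\[
\Pi\big(r_\delta(\cdot,\kappa)\big)\geq0\qquad\text{for all }\kappa\in\D .
\]
In these terms, \cite[Theorem~3.2]{drs} says that every admissible procedure is Bayes under a positive hyperprior. The converse is immediate by transfer.

\section{Well-founded hyperpriors and immunity}

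Two definitions are needed to state the main result.

\begin{definition}
For a hyperprior $\Pi$ and $f\in\B$, let $m_\Pi(f)=\Pi(\theta\mapsto\E_\theta f)$ be the predictive expectation of $f$. We call $\Pi$ \emph{well-founded} if there is no sequence $(f_n)_{n\in\N}$ in $\B^+$ such that
\[
0<m_\Pi(f_0)\ll m_\Pi(f_1)\ll m_\Pi(f_2)\ll\cdots .
\]
\end{definition}

Equivalently, every nonempty set of positive values of $m_\Pi$ on $\B^+$ has a member of largest order of magnitude.

\begin{definition}
Fix $\delta$. For $f,g\in\B^+$ and real $t>0$, we write \emph{$f\to g$ at cost $t$} if there is $\kappa\in\D$ such that
\begin{equation}\label{e.arrow}
t\cdot r_\delta(\theta,\kappa)\leq\E_\theta g-\E_\theta f\qquad\text{for all }\theta\in\Theta .
\end{equation}
An \emph{escape} for $\delta$, with costs $(t_n)$, is a sequence $(f_n)_{n\in\N}$ in $\B^+$ such that $f_0$ is not null, $f_n\to f_{n+1}$ at cost $t_n$ for each $n$, and $\lim_n\|f_n\|=0$.
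\end{definition}

Taking $\kappa=\delta$ shows that $f\to f$ at any cost. If $f\to g$ at cost $t$ and $g\to h$ at cost $t'$, then mixing the two procedures shows that $f\to h$ at cost $t+t'$. So we may repeat terms of an escape, or pass to a subsequence which keeps $f_0$.

\begin{theorem}\label{t.main}
In any decision problem, the following are equivalent for $\delta\in\D$.
\begin{enumerate}
\item\label{i.immune} $\delta$ is immune.
\item\label{i.normal} $\delta\otimes\delta'$ is admissible whenever $\delta'$ is an admissible estimator of $\eta\in\R$ from one observation $Y\sim\mathcal N(\eta,1)$, under squared error loss.
\item\label{i.escape} $\delta$ is admissible and has no escape.
\item\label{i.wf} $\delta$ is Bayes under a positive, well-founded hyperprior.
\end{enumerate}
\end{theorem}

We have already seen that (\ref{i.immune}) implies (\ref{i.normal}). The next two subsections prove (\ref{i.normal})$\Rightarrow$(\ref{i.escape})$\Rightarrow$(\ref{i.immune}) by standard arguments. The one after that proves (\ref{i.escape})$\Leftrightarrow$(\ref{i.wf}).

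\subsection{Escapes produce Stein's paradox}

The following lemma takes the place of the James--Stein estimator.

\begin{lemma}\label{l.product}
For $i=1,\dots,k$, let $(f_{i,n})_n$ be an escape for $\delta_i$ with costs $(t_{i,n})_n$. Put
\[
w_{i,n}(x_1,\dots,x_k)=t_{i,n}\prod_{j<i}f_{j,n+1}(x_j)\prod_{j>i}f_{j,n}(x_j).
\]
If $\sum_{i,n}\|w_{i,n}\|<\infty$, then $\delta_1\otimes\dots\otimes\delta_k$ is inadmissible.
\end{lemma}

\begin{proof}
Let $\kappa_{i,n}$ witness $f_{i,n}\to f_{i,n+1}$, and choose $\varepsilon>0$ with $\varepsilon\sum_{i,n}\|w_{i,n}\|\leq1$. In the $i$th problem, use $\kappa_{i,n}$ with probability $\varepsilon w_{i,n}(x)$, and use $\delta_i$ with the remaining probability. Since $w_{i,n}$ does not depend on $x_i$, this changes the total risk at $\theta=(\theta_1,\dots,\theta_k)$ by
\[
\varepsilon\sum_n\sum_i \E_\theta w_{i,n}\cdot r_{\delta_i}(\theta_i,\kappa_{i,n}).
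\]
The negative terms are summable, because $r_{\delta_i}(\theta_i,\cdot)\geq-r(\theta_i,\delta_i)$. Let $U_n=\prod_i\E_{\theta_i}f_{i,n}$. After an application of \eqref{e.arrow} to each term, the inner sum telescopes, and is at most $U_{n+1}-U_n$. As $U_n$ tends to $0$, the change in risk is at most $-\varepsilon U_0$. This is never positive, and it is negative for some $\theta$ because no $f_{i,0}$ is null.
\end{proof}

Next we need admissible estimators of a normal mean which have very fast escapes. Let $\pi\colon\R\to(0,\infty)$ be even, with $\log\pi$ Lipschitz with constant $1$. Let $\bar\pi$ be the convolution of $\pi$ with the standard normal density, and let
\[
\delta_\pi(y)=y+\bar\pi'(y)/\bar\pi(y)
\]
be the posterior mean under the possibly improper prior $\pi$. With $Z$ standard normal and $c_*=\E e^{|Z|}$, we have $\pi/c_*\leq\bar\pi\leq c_*\pi$. Also $|\bar\pi'|\leq\bar\pi$, so $\delta_\pi$ has bounded risk. Put
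\[
V(b)=\int_0^b\bar\pi,\qquad W(b)=\int_0^b\frac1{\bar\pi}.
\]
The \emph{excess} of a procedure under a finite measure is its integrated risk minus the infimum of all integrated risks. The first two items below are familiar from \cite{brown1971,brownhwang}. We include proofs of the forms we need.

\begin{lemma}\label{l.normal}
Let $\pi$ be as above.
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that, for every nonzero Lipschitz function $k$ of compact support, the excess of $\delta_\pi$ under the density $k^2\pi$ is at most $C\int(k')^2\pi$.
\item If $\int_0^\infty1/\pi=\infty$, then $\delta_\pi$ is admissible.
\item Given $0<b_0<b_1<\cdots$, let $g_n=2^nV(b_n)^{-1}1_{[-b_n,b_n]}$. Then $g_n\to g_{n+1}$ for $\delta_\pi$ at cost $2^nW(b_{n+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\E^y$ and $\Cov^y$ for posterior moments under $\pi$, and let $\eta_1,\eta_2$ be independent draws from the posterior. The excess equals $\int \Cov^y(\eta,k^2)^2\,(\E^yk^2)^{-1}\bar\pi(y)\,\dd y$. Since
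\[
2\Cov^y(\eta,k^2)=\E^y\big[(\eta_1-\eta_2)\big(k(\eta_1)-k(\eta_2)\big)\big(k(\eta_1)+k(\eta_2)\big)\big],
\]
the Cauchy--Schwarz inequality bounds it by
\[
\int\E^y\big[(\eta_1-\eta_2)^2\big(k(\eta_1)-k(\eta_2)\big)^2\big]\bar\pi(y)\,\dd y .
\]
Substitute $\eta_i=y+z_i$, and let $z(s)=(1-s)z_1+sz_2$ for $s\in[0,1]$. Then
\begin{gather*}
\big(k(\eta_1)-k(\eta_2)\big)^2\leq(z_1-z_2)^2\int_0^1k'\big(y+z(s)\big)^2\,\dd s,\\
\pi(y+z_1)\pi(y+z_2)/\bar\pi(y)\leq c_*e^{2|z_1|+2|z_2|}\,\pi\big(y+z(s)\big).
\end{gather*}
Integrating over $y$ first gives the claim, with $C=c_*\E\big[(Z_1-Z_2)^4e^{2|Z_1|+2|Z_2|}\big]$ for independent standard normal $Z_1,Z_2$.

(ii) This is Blyth's method. If $\delta_\pi$ is dominated, then by Jensen's inequality it is dominated by a nonrandomized estimator $\delta_\pi+h$. It follows that $r_{\delta_\pi}(\eta,\delta_\pi+h/2)\leq-\frac14\E_\eta h^2$. Let $L(b)=\int_0^b1/\pi$ and $k_b(\eta)=(1-L(|\eta|)/L(b))^+$. By (i),
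\[
\frac14\int(\E_\eta h^2)\,k_b(\eta)^2\pi(\eta)\,\dd\eta\leq\frac{2C}{L(b)} .
\]
As $b$ tends to infinity, $k_b$ increases to $1$ and the right side tends to $0$. So $h=0$ almost everywhere, a contradiction.

(iii) Let $b=b_{n+1}$ and $t=2^nW(b)$. Define an odd function $J$ by
\[
2J(y)=\int_0^y\Big(\bar\pi g_n+\frac{4^n}{t\bar\pi}\Big)-\int_0^y\bar\pi g_{n+1}\qquad\text{for }|y|\leq b,
\]
and $J(y)=0$ otherwise. On $[0,b]$ both integrals increase from $0$ to $2^{n+1}$. Hence $J(\pm b)=0$, $J$ is Lipschitz, and $|J|\leq2^n$. Let $h=-J/(t\bar\pi)$. Stein's identity $\E_\eta[(Y-\eta)h(Y)]=\E_\eta h'$ gives
\[
t\cdot r_{\delta_\pi}(\eta,\delta_\pi+h)
=t\,\E_\eta\Big[h^2+\frac{2(h\bar\pi)'}{\bar\pi}\Big]
=\E_\eta\Big[\frac{J^2}{t\bar\pi^2}-\frac{2J'}{\bar\pi}\Big]
\leq\E_\eta[g_{n+1}-g_n].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, (\ref{i.normal})$\Rightarrow$(\ref{i.escape})]
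Each factor of an admissible product is admissible, so $\delta$ is admissible. Suppose it has an escape $(f_n)$. Pass to a subsequence with $\|f_{n+1}\|\leq4^{-n}$, and let $(t_n)$ be the resulting costs.

Choose $1<a_0<a_1<\cdots$ with $a_n^2\geq4^nt_n$. We define $\pi$ on $[0,\infty)$ in stages, starting from $\pi(0)=1$, and extend it evenly. At stage $n$, let $\pi$ grow according to $\pi'=\pi$ until it reaches $a_n$, and then keep it constant on an interval of length $a_n$. Call the right endpoint of this interval $b_n$. Each constant stretch contributes $1$ to $\int1/\pi$, and all the growing stretches together contribute at most $1$. Therefore
\[
n+1\leq\int_0^{b_n}\frac1\pi\leq n+2,\qquad\int_0^{b_n}\pi\geq4^nt_n .
\]
By Lemma~\ref{l.normal}, $\delta_\pi$ is admissible, and $g_n\to g_{n+1}$ at a cost $t_n'\leq c_*(n+3)2^n$. We may also require $a_n\geq2^n$, and then $\|g_n\|\leq c_*2^{-n}\min(1,1/t_n)$. So $(g_n)$ is an escape, and
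\[
\sum_nt_n\|g_n\|+\sum_nt_n'\|f_{n+1}\|<\infty .
\]
By Lemma~\ref{l.product}, $\delta\otimes\delta_\pi$ is inadmissible, contrary to (\ref{i.normal}).
\end{proof}

\subsection{Stein's paradox produces escapes}

Stein's necessary condition for admissibility \cite{stein1955} provides measures under which a procedure is nearly Bayes. For partners, these measures can be made to penalize any gain at finitely many given parameter values.

\begin{lemma}\label{l.partner}
Let $\delta'$ be a partner, let $F\subseteq\Theta'$ be finite and nonempty, and let $K,\varepsilon>0$. There is a nonzero finite measure $\rho$ on $\Theta'$ with finite support such that, for every procedure $\kappa$,
\[
r_{\delta'}(\rho,\kappa)\geq\varphi(\kappa)-2\varepsilon,\qquad\text{where }\varphi(\kappa)=K\sum_{\eta\in F}r_{\delta'}(\eta,\kappa)^- .
\]
\end{lemma}

\begin{proof}
For finite $S\supseteq F$, let $Z_S\subseteq\R^S\times\R$ be the convex hull of the points $\big(r_{\delta'}(\cdot,\kappa)|_S,\varphi(\kappa)\big)$, where $\kappa$ has finite risk on $S$. For $\gamma>0$, let
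\[
O_{S,\gamma}=\{(z,v)\in\R^S\times\R\mid \max z<\gamma,\ v>\varepsilon\}.
\]
We first show that $Z_S$ and $O_{S,\gamma}$ are disjoint for some $S$ and $\gamma$.

Suppose not. Put $\varepsilon'=\varepsilon/(K|F|)$, $M=1+\max_{\eta\in F}r(\eta,\delta')$, and $p=\min(1/2,\varepsilon'/M)$. For each $(S,\gamma)$ there is a finite mixture $\sum_ip_i\kappa_i$ whose risk is below $r(\cdot,\delta')+\gamma$ on $S$, and there is $\eta_0\in F$ with $\sum_ip_i\,r_{\delta'}(\eta_0,\kappa_i)^->\varepsilon'$. The components with $r_{\delta'}(\eta_0,\kappa_i)<0$ have total weight at least $p$. Let $\kappa$ be their normalized mixture. We can then write the whole mixture as $p\kappa+(1-p)\kappa'$, and
\[
r_{\delta'}(\eta_0,\kappa)\leq-\varepsilon',\qquad
p\,r(\cdot,\kappa)+(1-p)\,r(\cdot,\kappa')\leq r(\cdot,\delta')+\gamma\quad\text{on }S .
\]
Let $S$ increase and $\gamma$ decrease to $0$. Along a subnet, $\eta_0$ is constant and both risk functions converge in the compact space $[0,\infty]^{\Theta'}$. As the problem is closed, there are procedures $\kappa,\kappa'$ satisfying the last display with $S=\Theta'$ and $\gamma=0$. By admissibility the second inequality is an equality. The first then shows that $r(\cdot,\delta')$ is not extreme, a contradiction.

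Now separate $Z_S$ from $O_{S,\gamma}$. We obtain $(\rho,\beta)\neq0$ such that the infimum of $\rho\cdot z-\beta v$ over $Z_S$ is at least its supremum over $O_{S,\gamma}$. This supremum is finite, so $\rho\geq0$, $\beta\geq0$, and it equals $\gamma|\rho|-\beta\varepsilon$. Since $\delta'$ contributes the origin to $Z_S$, we cannot have $\beta=0$. Rescale so that $\beta=1$. Then $r_{\delta'}(\rho,\kappa)\geq\varphi(\kappa)-\varepsilon$ whenever $\kappa$ has finite risk on $S$.

Finally, add to $\rho$ a small positive mass at each point of $S$. As $r_{\delta'}(\eta,\cdot)$ is bounded below, this lowers the left side by at most $\varepsilon$. It makes the left side infinite for all remaining $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, (\ref{i.escape})$\Rightarrow$(\ref{i.immune})]
Let $\delta$ be admissible, let $\delta'$ be a partner, and suppose $\kappa$ dominates $\delta\otimes\delta'$. We construct an escape for $\delta$, using the notation of \eqref{e.split}.

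For a nonzero finitely supported measure $\rho$ on $\Theta'$, let $D_\rho=\sum_\eta\rho(\eta)D_\eta$ and $\kappa^\rho=|\rho|^{-1}\sum_\eta\rho(\eta)\kappa^\eta$. By \eqref{e.split}, $|\rho|\cdot r_\delta(\theta,\kappa^\rho)\leq-\E_\theta D_\rho$ for all $\theta$. Hence
\begin{equation}\label{e.step}
f\to(f-D_\rho)^+\qquad\text{for every }f\in\B^+ .
\end{equation}
If every $D_\eta^-$ were null, then by \eqref{e.split} some $\kappa^\eta$ would dominate $\delta$. So there is $\eta_0$ such that $f_0=D_{\eta_0}^-$ is not null.

Suppose we have defined $f_n$, and that $f_n\leq K\sum_{\eta\in F}D_\eta^-$ for some $K$ and some finite $F$. Lemma~\ref{l.partner}, applied to the procedures $\kappa_x$, gives $\rho$ with $D_\rho\geq f_n-2^{-n}$ everywhere. Let $f_{n+1}=(f_n-D_\rho)^+$. Then $\|f_{n+1}\|\leq2^{-n}$, and $f_n\to f_{n+1}$ by \eqref{e.step}. Moreover $f_{n+1}\leq f_n+\sum_\eta\rho(\eta)D_\eta^-$, so the construction can be continued.
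\end{proof}

\subsection{Escapes are the only obstruction to well-foundedness}

We use the finite step in the proof of \cite[Theorem~3.2]{drs}, restated for arbitrary functions.

\begin{lemma}\label{l.finite}
Let $U$ be a set of real functions on $\Theta$. Suppose that every nonnegative linear combination of members of $U$ which is nowhere positive is identically zero. Then there is a positive hyperprior $\Pi$ with $\Pi(u)\geq0$ for all $u\in U$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_k\in U$, and let $F\subseteq\Theta$ be finite and nonempty. By saturation and normalization, it suffices to find a finitely supported measure which charges each point of $F$ and gives each $u_i$ a nonnegative integral.

Let $Q\subseteq\R^k$ be the convex cone, including the origin, generated by the vectors $u(\theta)=(u_i(\theta))_i$. We apply \cite[Theorem~20.2]{rockafellar}: a polyhedron which misses the relative interior of a convex set $Q$ can be separated from $Q$ by a hyperplane not containing $Q$. For the nonnegative orthant, such a hyperplane would give $\lambda\geq0$ with $\sum_i\lambda_iu_i$ nonpositive and not identically zero. So the relative interior of $Q$ contains a vector $z\geq0$. For small $\varepsilon>0$ we have $z-\varepsilon\sum_{\theta\in F}u(\theta)\in Q$. This represents $z$ as the integral of $u$ under a measure of the required kind.
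\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, (\ref{i.escape})$\Rightarrow$(\ref{i.wf})]
Let
\[
N=\{s\in\B\mid(\exists t>0)(\exists\kappa\in\D)(\forall\theta\in\Theta)\ t\cdot r_\delta(\theta,\kappa)\leq\E_\theta s\}.
\]
This is a convex cone containing $\B^+$, and $f\to g$ means that $g-f\in N$. Call a linear subspace $I\subseteq\B$ an \emph{ideal} if $s'\in I$ whenever $s'\in\B$ and $|s'|\leq|s|$ for some $s\in I$.

We claim that every ideal $I$ containing a non-null function carries a nonzero bounded linear functional which is nonnegative on $N\cap I$. Otherwise $N\cap I$ is dense in $I$, by the Hahn--Banach theorem. Given $f\in I\cap\B^+$ and $\varepsilon>0$, we could then choose $s\in N\cap I$ with $\|f+s\|<\varepsilon$. The function $g=(f+s)^+$ lies in $I$, has norm below $\varepsilon$, and satisfies $f\to g$. Iterating this from a non-null $f$ gives an escape. This proves the claim.

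Define ideals $I_\alpha$ by transfinite recursion, starting with $I_0=\B$ and taking intersections at limit ordinals. As long as $I_\alpha$ contains a non-null function, choose a functional $m_\alpha$ on $I_\alpha$ as in the claim, and let
\[
I_{\alpha+1}=\{s\in I_\alpha\mid m_\alpha(|s|)=0\}.
\]
Since $m_\alpha$ is monotone and nonzero, $I_{\alpha+1}$ is an ideal strictly smaller than $I_\alpha$, and $m_\alpha$ vanishes on it. So the recursion stops at an ideal $I_\zeta$ consisting of null functions. Each $s\in\B\setminus I_\zeta$ has a \emph{level} $\alpha(s)$, the ordinal $\alpha$ with $s\in I_\alpha\setminus I_{\alpha+1}$. Let
\[
H=\{s\in\B\mid s\in I_\alpha\text{ and }m_\alpha(s)>0\text{ for some }\alpha<\zeta\}.
\]
The set $H$ is closed under multiplication by positive numbers. It is closed under addition, as one sees by applying $m_\alpha$ at the smaller of the two levels. By the choice of the $m_\alpha$, we have $-s\notin N$ for all $s\in H$.

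Let $U$ consist of the functions $r_\delta(\cdot,\kappa)$ for $\kappa\in\D$, and the functions $\theta\mapsto\E_\theta s$ for $s\in H$. Any nonnegative combination of these has the form $t\cdot r_\delta(\theta,\kappa)+\E_\theta s$, with $t>0$, $\kappa\in\D$, and $s\in H\cup\{0\}$. Suppose it is nowhere positive. Then $-s\in N$, so $s=0$, and the combination vanishes because $\delta$ is admissible. Lemma~\ref{l.finite} now gives a positive hyperprior $\Pi$ under which $\delta$ is Bayes, and such that $m_\Pi\geq0$ on $H$.

To see that $\Pi$ is well-founded, let $f_n\in\B^+$ with $m_\Pi(f_n)>0$ for all $n$. No $f_n$ is null, so each has a level. Ordinals cannot decrease forever, so $\alpha(f_n)\leq\alpha(f_{n+1})$ for some $n$. Then $Cf_n-f_{n+1}\in H$ for a large enough real $C$, whence $m_\Pi(f_{n+1})\leq C\,m_\Pi(f_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, (\ref{i.wf})$\Rightarrow$(\ref{i.escape})]
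Let $\delta$ be Bayes under a positive hyperprior $\Pi$, so that $\delta$ is admissible. Suppose $(f_n)$ is an escape. We may assume $\|f_n\|\leq2^{-n}$ for $n\geq1$. Applying $\Pi$ to \eqref{e.arrow} gives
\[
0<m_\Pi(f_0)\leq m_\Pi(f_1)\leq\cdots .
\]
For $k\in\N$ let $g_k=\sum_{n\geq1}n^kf_n\in\B^+$. For each positive integer $M$, we have pointwise
\[
g_k\leq\sum_{1\leq n<M}n^kf_n+\frac{g_{k+1}}M,\qquad M^{2k+2}f_{M^2}\leq g_{k+1}.
\]
Therefore
\[
m_\Pi(g_k)\leq M^{k+1}m_\Pi(f_{M^2})+\frac{m_\Pi(g_{k+1})}M\leq\frac2M\,m_\Pi(g_{k+1}).
\]
As $M$ was arbitrary, $m_\Pi(g_k)\ll m_\Pi(g_{k+1})$ for every $k$, and $\Pi$ is not well-founded.
\end{proof}

\begin{remark}
The functionals $m_\alpha$ play the role of the predictive distributions of a stepwise Bayes procedure. Each is proper, that is, bounded, on what its predecessors have left uncharged.

If $\X$ or $\Theta$ is finite, then $m_\Pi(f)$ is a nonnegative real combination of finitely many fixed nonnegative hyperreals for all $f\in\B^+$. Every hyperprior is then well-founded, so every admissible procedure is immune. This is a companion to Gutmann's theorem \cite{gutmann1982} in which only one of the two problems needs to be finite.
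\end{remark}

\section{The dimension of a procedure}

\subsection{A sharp threshold for Stein's paradox}

Theorem~\ref{t.main} tells us whether a procedure can take part in Stein's paradox. To learn with which other procedures it does so, we weigh the decay of an escape against its cost.

\begin{definition}
The \emph{dimension} $\dim\delta$ of an admissible procedure is the supremum of all $d\in(0,2)$ such that $\delta$ has an escape with
\[
\|f_n\|=O(2^{-dn})\qquad\text{and}\qquad t_n=O(2^{(2-d)n}).
\]
If there is no such $d$, then $\dim\delta=0$.
\end{definition}

Immune procedures have dimension $0$. The following problems serve as a measuring scale. Fix $d\in(0,2)$, and put $\lambda=2^{2-d}$ and $q=1/(1+\lambda)$. Parameters, observations, and actions range over $\N=\{0,1,\dots\}$. Given $\eta$, the observation $Y$ equals $\eta$ with probability $\lambda q$ and $\eta+1$ with probability $q$. The loss is $4^{-\eta}$ if $a\neq\eta$ and $0$ otherwise. Let $\beta_d(y)=y$ be the maximum likelihood estimator.

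\begin{theorem}\label{t.dim}
Let $\delta,\delta_1,\dots,\delta_k$ be admissible procedures in arbitrary decision problems.
\begin{enumerate}
\item\label{i.above} If $\dim\delta_1+\dots+\dim\delta_k>2$, then $\delta_1\otimes\dots\otimes\delta_k$ is inadmissible.
\item\label{i.below} For each $d\in(0,2)$, the procedure $\beta_d$ is admissible and has dimension $d$. If $\dim\delta+d<2$, then $\delta\otimes\beta_d$ is admissible.
\end{enumerate}
\end{theorem}

Thus $2-\dim\delta$ is the exact point at which $\delta\otimes\beta_d$ turns from admissible to inadmissible. Upper bounds on the dimension come from the sequences of priors used in Blyth's method.

\begin{lemma}\label{l.upper}
Let $\delta$ be admissible and $d\in(0,2)$. Suppose $\Theta$ is a measurable space on which all risk functions and all functions $\theta\mapsto\E_\theta f$ are measurable. Let $\mu_n$ be measures of mass $O(2^{dn})$ under which $\delta$ has finite integrated risk and excess $e_n=O(2^{(d-2)n})$. If $\liminf_n\int\E_\theta f\,\mu_n(\dd\theta)>0$ for every non-null $f\in\B^+$, then $\dim\delta\leq d$.
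\end{lemma}

\begin{proof}
Suppose an escape witnesses an exponent $d'\in(d,2)$. Integrate its first $n$ inequalities \eqref{e.arrow} against $\mu_n$ and add them. This gives
\[
\int\E_\theta f_0\,\mu_n(\dd\theta)\leq|\mu_n|\,\|f_n\|+e_n\sum_{j<n}t_j=O(2^{(d-d')n}),
\]
which is impossible since $f_0$ is not null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dim}]
(\ref{i.above}) A product is inadmissible as soon as a subproduct is, so we may discard factors of dimension $0$. Choose escapes witnessing exponents $d_i$ with $\sum_id_i>2$. In Lemma~\ref{l.product} we then have $\|w_{i,n}\|=O(2^{(2-d_1-\dots-d_k)n})$, which is summable.

(\ref{i.below}) We begin with the last assertion. Suppose $\kappa$ dominates $\delta\otimes\beta_d$. Let $p_n(x)$ be the probability that the second action of $\kappa$ differs from $n$ when the data are $(x,n)$. When the data are $(x,n+1)$, that action equals $n$ with probability at most $p_{n+1}(x)$. So in \eqref{e.split} we have $D_n\geq4^{-n}q(\lambda p_n-p_{n+1})$. With $f_n=\lambda^{-n}p_n$, it follows that
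\[
\frac{2^{dn}}{\lambda q}\,r_\delta(\theta,\kappa^n)\leq\E_\theta f_{n+1}-\E_\theta f_n,\qquad\|f_n\|\leq2^{-(2-d)n}.
\]
If all $f_n$ were null, the second action would equal $Y$ almost surely, and some $\kappa^n$ would dominate $\delta$. Hence a tail of $(f_n)$ is an escape, and $\dim\delta\geq2-d$. This proves the last assertion. The only procedure in a problem with one action has no escape, and taking it for $\delta$ shows that $\beta_d$ is admissible.

Next let $\kappa_n$ agree with $\beta_d$, except that it answers $n$ on observing $n+1$. Let $g_n=2^{-dn}1_{\{n+1\}}$. As functions of $\eta$,
\[
r_{\beta_d}(\cdot,\kappa_n)=q4^{-n}\big(2^{-d}1_{\{n+1\}}-1_{\{n\}}\big),\qquad
\E_{(\cdot)}g_n=q2^{-dn}\big(1_{\{n\}}+\lambda1_{\{n+1\}}\big).
\]
Therefore
\[
\E_\eta(g_{n+1}-g_n)=2^{(2-d)n}\big(r_{\beta_d}(\eta,\kappa_n)+4\lambda\,r_{\beta_d}(\eta,\kappa_{n+1})\big).
\]
So $g_n\to g_{n+1}$ at cost $(1+4\lambda)2^{(2-d)n}$, and $\dim\beta_d\geq d$.

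For the reverse inequality, let $\mu_n$ give mass $2^{d\eta}$ to each $\eta\leq n$. The answer $0$ is optimal at $y=0$, and the answers $y$ and $y-1$ are both optimal for $1\leq y\leq n$. The excess of $\beta_d$ thus comes from $y=n+1$ alone, and equals $q\lambda^{-n}$. Lemma~\ref{l.upper} applies.
\end{proof}

\subsection{The dimension of a normal mean}

The next result justifies the name.

\begin{theorem}\label{t.normal.dim}
Let $d\in(0,2)$ and $\pi(\eta)=(1+|\eta|)^{d-1}$. Then $\delta_\pi$ is admissible and has dimension $d$. In particular, the estimator $Y$ has dimension $1$.
\end{theorem}

\begin{proof}
Admissibility follows from Lemma~\ref{l.normal}(ii). For $b\geq1$, the quantities $V(b)$ and $W(b)$ are within constant factors of $b^d$ and $b^{2-d}$. Fix an integer $L>1/d$, put $d'=d-1/L$, and apply Lemma~\ref{l.normal}(iii) with $b_n=2^{Ln}$. We obtain an escape with norms $O(2^{-d'Ln})$ and costs $O(2^{(2-d')Ln})$. Repeating each term $L$ times shows that $\dim\delta_\pi\geq d'$. As $L$ was arbitrary, $\dim\delta_\pi\geq d$.

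Now let $k_n(\eta)=(1-2^{-n}|\eta|)^+$. The densities $k_n^2\pi$ increase to $\pi$ and have mass $O(2^{dn})$. By Lemma~\ref{l.normal}(i) the excess is $O(2^{(d-2)n})$, and Lemma~\ref{l.upper} completes the proof.
\end{proof}

\section{Applications}

\subsection{Stein's paradox for hypothesis tests}

Let $p\geq2$ and $\tau>0$. We observe $X\sim\mathcal N_p(\theta,I)$ and test $\theta=0$ against $|\theta|\geq\tau$, under zero-one loss. A \emph{polytope test} accepts exactly when $X\in C$, where $C$ is a compact convex polytope with $0$ in its interior. The two-sided Bonferroni test is the case of a cube. Polytope tests are admissible, by the theorem of Birnbaum \cite{birnbaum} and Stein \cite{stein1956b}: in a normal mean problem, a test with a closed convex acceptance region is admissible if the alternative contains all $\theta$ of sufficiently large norm.

\begin{theorem}\label{t.tests}
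\leavevmode
\begin{enumerate}
\item\label{i.two} Given polytope tests $\delta_1,\delta_2$ in two independent problems, there is a procedure whose expected number of wrong decisions is strictly smaller than that of $\delta_1\otimes\delta_2$ at every parameter value.
\item\label{i.testdim} Every polytope test has dimension at least $1$. In particular, its product with the usual estimators of two normal means is inadmissible.
\end{enumerate}
\end{theorem}

Both parts rest on the observation that cutting the corners of $C$ improves the test on any bounded set of parameters. Write $\hat r(\theta,\kappa)=e^{|\theta|^2/2}r_\delta(\theta,\kappa)$.

\begin{claim}\label{c.corners}
For each polytope test $\delta$ there are $c,D>0$ and tests $\kappa_R$, for $R\geq1$, such that all $\theta\in\Theta$ satisfy
\[
\hat r(\theta,\kappa_R)\leq e^{D|\theta|},\qquad\text{and}\qquad \hat r(\theta,\kappa_R)\leq-cR^{-p}\quad\text{if }|\theta|\leq R .
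\]
\end{claim}

\begin{proof}
Choose one of the $M$ edges of $C$ uniformly at random. Let $\nu_0$ be the law of its midpoint and $\nu_1$ the law of a uniformly chosen endpoint. Put $L_i(\theta)=\int e^{\theta\cdot z}\nu_i(\dd z)$. Summing over the edges $[v,v']$, we have
\[
L_1(\theta)-L_0(\theta)=\frac1{2M}\sum_{[v,v']}\big(e^{\theta\cdot v/2}-e^{\theta\cdot v'/2}\big)^2 .
\]
Let $v$ be a vertex at which $\theta\cdot x$ is maximal on $C$. Then $L_0(\theta)\leq e^{\theta\cdot v}$, and $L_1(\theta)\geq1/(2M)$ because $\theta\cdot v\geq0$. The directions of the edges at $v$ span $\R^p$. So one of these edges has $\theta\cdot(v-v')\geq c_0|\theta|$, where $c_0>0$ depends only on $C$. It follows that there is $\gamma\in(0,1)$ with
\begin{equation}\label{e.laplace}
L_1(\theta)\geq(1+3\gamma)L_0(\theta)\qquad\text{whenever }|\theta|\geq\tau .
\end{equation}

As $p\geq2$, all vertices and midpoints lie on the boundary of $C$. Choose $w_0>0$ so that the balls of radius $w_0$ around them are disjoint and $e^{2w_0}(1+2\gamma)\leq1+3\gamma$. By convexity there is $c_1>0$ such that, for $w\leq w_0$, the ball of radius $w$ around each such point $z$ meets both $C$ and its complement in sets of $P_0$-measure at least $c_1w^p$. Let $w=w_0/R$. In each ball choose a set $Q_z$ with $P_0(Q_z)=c_1w^p$, inside $C$ if $z$ is a vertex and outside $C$ if $z$ is a midpoint. Put
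\[
\psi=\sum_z\nu_1(z)1_{Q_z}-(1+\gamma)\sum_z\nu_0(z)1_{Q_z}.
\]
Since $M\geq3$, the function $1-1_C+\psi$ takes values in $[0,1]$. Let $\kappa_R$ reject with this probability.

We have $\hat r(0,\kappa_R)=\E_0\psi=-\gamma c_1w^p$. For $\theta\neq0$ we have $\hat r(\theta,\kappa_R)=-\E_0[\psi(X)e^{\theta\cdot X}]$. This is at most $e^{D|\theta|}$, where $D=w_0+\max_{x\in C}|x|$. If $\tau\leq|\theta|\leq R$, then by \eqref{e.laplace}
\[
\E_0[\psi(X)e^{\theta\cdot X}]\geq c_1w^p\big(e^{-w_0}L_1(\theta)-(1+\gamma)e^{w_0}L_0(\theta)\big)\geq c_1w^p\,\frac{\gamma e^{-w_0}}{2M(1+2\gamma)} .\qedhere
\]
\end{proof}

We also need three estimates for $b(\theta,\rho)=e^{|\theta|^2/2}P_\theta(|X|\leq\rho)=\E_0[e^{\theta\cdot X}1_{\{|X|\leq\rho\}}]$. For $\rho\geq1$ and $s>0$,
\begin{gather}
c_2\,e^{-\rho^2/2}e^{(\rho-1)|\theta|}\leq b(\theta,\rho)\leq e^{\rho|\theta|},\label{e.ball}\\
b(\theta,\rho+s)\geq e^{s(|\theta|-\rho-s)}\,b(\theta,\rho),\label{e.shift}
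\end{gather}
where $c_2>0$ depends only on $p$. To see this, write $\theta=|\theta|\omega$ with $|\omega|=1$. The upper bound in \eqref{e.ball} is clear, and the lower bound comes from the ball of radius $1/2$ around $(\rho-1/2)\omega$. For \eqref{e.shift}, translate the ball of radius $\rho$ by $s\omega$. It stays inside the ball of radius $\rho+s$, and the density of $P_\theta$ at $x$ gets multiplied by $\exp\big(s(|\theta|-\omega\cdot x)-s^2/2\big)$.

\begin{proof}[Proof of Theorem~\ref{t.tests}]
(\ref{i.two}) Let $p$ be the larger of the two dimensions of the observations, and take constants $c,c_2,D$ valid for both problems. Put $\rho_n=(D+2)n$ and fix a large $n_0\geq1$. In each problem and for each $n\geq n_0$, use the test $\kappa_{2^n}$ with probability $2^{-n}$ if the observation from the \emph{other} problem has norm at most $\rho_n$. Use the original test with the remaining probability. The change in total risk, multiplied by $e^{(|\theta_1|^2+|\theta_2|^2)/2}$, is
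\[
\sum_{n\geq n_0}2^{-n}\big[\hat r(\theta_1,\kappa_{2^n})\,b(\theta_2,\rho_n)+\hat r(\theta_2,\kappa_{2^n})\,b(\theta_1,\rho_n)\big].
\]
By symmetry assume $u=|\theta_1|\geq|\theta_2|$. Let $j\geq n_0$ be least with $2^j\geq u$. By Claim~\ref{c.corners}, all terms with $n\geq j$ are negative, so we are done if $j=n_0$.

Otherwise $u>2^{j-1}$. By \eqref{e.ball}, the terms with $n<j$ add up to at most $2e^{(D+\rho_{j-1})u}=2e^{(\rho_j-2)u}$, while the $j$th term is at most
\[
-c\,c_2\,2^{-(p+1)j}e^{-\rho_j^2/2}\,e^{u}\cdot e^{(\rho_j-2)u}.
\]
Since $e^u>\exp(2^{j-1})$ and $\rho_j^2=O(j^2)$, the sum is negative for all $j>n_0$, provided $n_0$ was chosen large enough.

\medskip

(\ref{i.testdim}) Fix $0<d<d'<1$, and fix $a>0$ with $a^2+2d'\log2<2\log2$. Put
\[
\rho_n=a\sqrt n,\qquad f_n=2^{-dn}1_{\{|x|\leq\rho_n\}},\qquad t_n=2^{(2-d)n},
\]
and let $F_n(\theta)=2^{-dn}b(\theta,\rho_n)$. We show that, for all large $n$ and all $\theta\in\Theta$,
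\begin{equation}\label{e.testescape}
t_n\,\hat r(\theta,\kappa_{n^2})\leq F_{n+1}(\theta)-F_n(\theta).
\end{equation}
A tail of $(f_n)$ is then an escape witnessing the exponent $d$. Let
\[
u_n=\rho_{n+1}+\frac{d'\log2}{\rho_{n+1}-\rho_n}\leq\Big(a+\frac{2d'\log2}a\Big)\sqrt{n+1}.
\]
For large $n$ we have $u_n\leq n^2$ and $\rho_n\geq D+2$. If $|\theta|\leq u_n$, then by \eqref{e.ball} and the choice of $a$,
\[
F_n(\theta)\leq2^{-dn}e^{(a^2+2d'\log2)(n+1)}\leq c\,n^{-2p}\,t_n
\]
for large $n$, and \eqref{e.testescape} follows from Claim~\ref{c.corners}.

If $|\theta|>u_n$, then \eqref{e.shift} gives $F_{n+1}(\theta)\geq2^{d'-d}F_n(\theta)$. By \eqref{e.ball} with $\rho=D+2$, the right side of \eqref{e.testescape} is therefore at least $c_32^{-dn}e^{(D+1)|\theta|}$, with $c_3>0$ independent of $n$ and $\theta$. The left side is negative if $|\theta|\leq n^2$. If $|\theta|>n^2$ it is at most $4^n2^{-dn}e^{D|\theta|}$, and $4^n\leq c_3e^{n^2}$ for large $n$. This proves \eqref{e.testescape}.

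As $d<1$ was arbitrary, $\dim\delta\geq1$. The last assertion follows from Theorems~\ref{t.dim} and~\ref{t.normal.dim}.
\end{proof}

\subsection{Countably additive priors}

In regular problems a well-founded hyperprior can be turned into an ordinary prior. This gives the conclusion of Wald's theorem on noncompact parameter spaces, with immunity in place of admissibility.

\begin{theorem}\label{t.proper}
Suppose that $\Theta$ and $\A$ are locally compact, second countable Hausdorff spaces with their Borel sets, and that the following hold.
\begin{enumerate}[(a)]
\item The loss is jointly continuous, and $\theta\mapsto P_\theta$ is continuous in total variation.
\item Some procedure has bounded risk.
\item There are measurable sets $B_1\subseteq B_2\subseteq\cdots$ with union $\X$ such that, for each $k$ and each nonempty compact $A\subseteq\A$, the function $\theta\mapsto P_\theta(B_k)\big(1+\max_{a\in A}\ell(\theta,a)\big)$ vanishes at infinity.
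\end{enumerate}
Then every immune procedure is Bayes, with finite Bayes risk, under a Borel probability measure on $\Theta$. If the $P_\theta$ are mutually absolutely continuous, then an admissible procedure is immune if and only if it is Bayes under such a measure.
\end{theorem}

\begin{proof}
Let $\delta$ be immune, and take $\Pi$ from Theorem~\ref{t.main}(\ref{i.wf}). Let $\mathcal J$ be the set of functions $\sum_kc_k1_{B_k}$ with $c_k\geq0$ and $\sum_kc_k<\infty$. For $f\in\mathcal J$, the function $\theta\mapsto\E_\theta f$ belongs to $C_0(\Theta)$ by (a) and (c).

Conversely, let $u\in C_0(\Theta)$ with $|u|\leq1$. By Dini's theorem there are indices $k_j$ with $P_\theta(B_{k_j})\geq1/2$ on the compact set $\{|u|\geq2^{-j}\}$. Then $f=\sum_{j\geq1}2^{2-j}1_{B_{k_j}}$ lies in $\mathcal J$ and satisfies $|u(\theta)|\leq\E_\theta f$ for all $\theta$.

Since $\Pi$ is positive and well-founded, there is $f_*\in\mathcal J$ such that $m_\Pi(f_*)>0$ and $m_\Pi(f)/m_\Pi(f_*)$ is finite for all $f\in\mathcal J$. By the previous paragraph, $\Pi(u)/m_\Pi(f_*)$ is finite for every $u\in C_0(\Theta)$. Its standard part is a positive linear functional on $C_0(\Theta)$, which takes the value $1$ at $\theta\mapsto\E_\theta f_*$. Positive functionals on $C_0(\Theta)$ are bounded. By the Riesz representation theorem, ours is integration against a nonzero \emph{finite} measure $\mu$.

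Let $\kappa$ be any procedure, and let $A_k$ be compact sets increasing to $\A$. Define $\kappa_k$ as follows: draw an action from $\kappa$, use it if it lies in $A_k$ and $x\in B_k$, and follow $\delta$ otherwise. Then $r_\delta(\cdot,\kappa_k)=u_k-v_k$, where
\begin{align*}
u_k(\theta)&=\int_{B_k}\int_{A_k}\ell(\theta,a)\,\kappa(x,\dd a)\,P_\theta(\dd x),\\
v_k(\theta)&=\int_{B_k}\kappa(x,A_k)\int_{\A}\ell(\theta,a)\,\delta(x,\dd a)\,P_\theta(\dd x).
\end{align*}
By (a) and (c), $u_k\in C_0(\Theta)$. In particular $\kappa_k\in\D$. Restricting the inner integral in $v_k$ to $A_j$ gives functions $v_{k,j}\in C_0(\Theta)$ which increase to $v_k$. Since $\delta$ is Bayes under $\Pi$,
\[
\Pi(u_k-v_{k,j})\geq\Pi(u_k-v_k)\geq0,
\]
and so $\int u_k\,\dd\mu\geq\int v_{k,j}\,\dd\mu$. Let $j$ and then $k$ tend to infinity. By monotone convergence, $r(\mu,\kappa)\geq r(\mu,\delta)$. Thus $\delta$ is Bayes under $\mu/|\mu|$, and its Bayes risk is finite by (b).

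For the converse, let $\delta$ be admissible and Bayes under a probability measure $\mu$. Its Bayes risk is again finite. Along an escape, $\int\E_\theta f_n\,\mu(\dd\theta)$ would be nondecreasing by \eqref{e.arrow} and would tend to $0$. Then $\E_\theta f_0=0$ for some $\theta$, and by mutual absolute continuity $f_0$ would be null. So there is no escape, and $\delta$ is immune by Theorem~\ref{t.main}.
\end{proof}

Conditions (a)--(c) hold under squared error loss for every location family on $\R^q$ with a density and a finite second moment. They also hold for the testing problem of the previous subsection. There the chi-square test is the unique Bayes test under a prior concentrated on the origin and a sphere. It is therefore immune, whereas the Bonferroni test is not.

\begin{remark}
In the second part of Theorem~\ref{t.proper}, suppose also that the Bayes procedures under each prior share one risk function, as they do for strictly convex losses. Then an immune $\delta$ stays admissible next to \emph{every} admissible $\delta'$, whether or not $\delta'$ is a partner. This is the classical argument mentioned in the introduction. If \eqref{e.split} is nowhere positive, integrate it against the prior $\mu$. The first term becomes nonnegative, and the second becomes $r_{\delta'}(\eta,\bar\kappa)$ for a mixture $\bar\kappa$ of the $\kappa_x$. By admissibility of $\delta'$ both vanish, so each $\kappa^\eta$ has the risk function of $\delta$. Applying the admissibility of $\delta'$ to the $P_\theta$-mixture of the $\kappa_x$ then shows that \eqref{e.split} vanishes identically. We have not determined which procedures have this stronger property in an arbitrary problem.
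\end{remark}

\end{document}
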